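\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\np}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title{Infinitesimal bendings as null submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Jimenez proved that, locally on an open dense subset, an
infinitesimal bending of a submanifold $M^n$ of $\R^{n+p}$ extends to a
larger submanifold, possibly with singularities, unless $M^n$ has rulings
of dimension at least $n-2p$. We give a short proof that uses only linear
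algebra and the constant rank theorem. The same approach yields their
second local theorem, now without the restriction $p\leq 5$, and their
theorem on compact submanifolds in codimension two.
\end{abstract}

The variations of an isometric immersion $f\colon M^n\to\R^{n+p}$ that
leave the metric unchanged to first order are governed by the linear equation
$$
\ip{f_*X,\tau_*X}=0\quad\mbox{for all }X\in TM,
$$
whose smooth solutions $\tau\colon M^n\to\R^{n+p}$ are the
\emph{infinitesimal bendings} of $f$. For surfaces in $\R^3$ their study is
classical. In higher dimension, the hypersurfaces that carry nontrivial ones
were described by Sbrana \cite{Sb} and by Dajczer and Vlachos \cite{DV},
while Dajczer and Rodr\'iguez \cite{DR} found conditions on the second
fundamental form that exclude them in low codimension.

If $p\geq 2$, a bending may simply be inherited from a larger submanifold.
Following Dajczer and Jimenez \cite{DJ}, we say that $\tau$ \emph{extends in
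the singular sense} if there are an embedding
$j\colon M^n\to\tilde M^{n+\ell}$, $0<\ell<p$, and smooth maps
$F,\tilde\tau\colon\tilde M^{n+\ell}\to\R^{n+p}$ such that $f=F\circ j$,
$\tau=\tilde\tau\circ j$ and, outside $j(M)$, the map $F$ is an immersion
having $\tilde\tau$ as an infinitesimal bending. The bending is
\emph{genuine} if this happens on no nonempty open subset of $M^n$. The
immersion is \emph{$r$-ruled} if $M^n$ has a smooth $r$-dimensional foliation
whose leaves are carried diffeomorphically by $f$ onto open subsets of affine
subspaces. Such leaves are automatically totally geodesic.

Our main purpose is to give a simple proof of the following result, which
is Theorem~1 in \cite{DJ}.

\begin{theorem}\label{first}
Let $\tau$ be an infinitesimal bending of an isometric immersion
$f\colon M^n\to\R^{n+p}$ with $n>2p\geq 4$. Then $M^n$ has an open dense
subset on each connected component of which either $\tau$ extends in the
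singular sense or $f$ is $r$-ruled with $r\geq n-2p$.
\end{theorem}

The proof in \cite{DJ} differentiates the Gauss equation along $f+t\tau$,
builds a flat bilinear form from the result, applies a lemma of Moore
\cite{Mo}, and checks by computation that certain ruled maps carry bendings.
The rulings then come from a proposition of Florit and Guimar\~aes \cite{FG}.

We replace everything before the last step by one observation. The pair
$h=(f,\tau)$ is a null immersion into a space of neutral signature. This
forces the map $h_*$, defined on the $2n$-dimensional manifold $TM$, to have
rank at most $n+2p$, and along each of its fibers the tangent spaces of $h$
stay inside one null subspace. The number $n-2p$ is thus a bound for the
dimension of a fiber, and neither curvature nor flat bilinear forms are
needed. The last step is proved directly, by looking at a polynomial in one
variable.

That $h$ is null is another way of saying that $f+\tau$ and $f-\tau$ induce
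the same metric, a classical fact exploited in \cite{DR}. For surfaces in
$\R^3$, the interpretation of bendings as totally isotropic immersions
appears in S\'evennec \cite{Se}. The argument along the fibers is modeled on
Terracini's lemma \cite{Te}. The alternative between singular extensions and
rulings is due to Florit and Guimar\~aes, and so is the idea of isolating the
lowest power of the parameter. We extend along parabolas instead of lines,
which lets the rank theorem take the place of their power series argument.

The other two theorems in the introduction of \cite{DJ} also have short proofs
in this setting. Let $\alpha$ be the second fundamental form of $f$. Its kernel
$\Delta$ is the \emph{relative nullity}, of dimension $\nu$, and its values
span the \emph{first normal space} $N_1$. The next result was obtained in
\cite{DJ} for $p\leq 5$, by means of a structure theorem for flat bilinear
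forms that fails for larger $p$. We do not use that theorem. For pairs of
isometric immersions of a compact manifold, a similar bound free of such a
restriction was given in \cite{FG}.

\begin{theorem}\label{second}
Suppose that an isometric immersion $f\colon M^n\to\R^{n+p}$, $n>2p\geq 4$,
has a genuine infinitesimal bending. Then $M^n$ has an open dense subset on
each connected component of which one of the following holds:
\begin{itemize}
\item[(i)] $\nu\geq n-2p$ is constant and $f$ is ruled by the leaves of $\Delta$.
\item[(ii)] $\nu<n-2p$ everywhere and $f$ is $r$-ruled with $r\geq n-2p+3$.
\end{itemize}
\end{theorem}

The global result of \cite{DJ} is the infinitesimal counterpart of a theorem
of Dajczer and Gromoll \cite{DG}.

\begin{theorem}\label{global}
Let $\tau$ be an infinitesimal bending of an isometric immersion
$f\colon M^n\to\R^{n+2}$, $n\geq 5$, where $M^n$ is compact and has no flat
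open subset. Then $M^n$ has an open dense subset on each connected component
$U$ of which one of the following holds:
\begin{itemize}
\item[(i)] $\tau|_U$ extends in the singular sense.
\item[(ii)] After a translation, $f(U)$ lies in the hyperplane $\R^{n+1}$
orthogonal to a unit vector $e$, and $\tau|_U=\tau_1+\phi e$ with $\tau_1$
valued in $\R^{n+1}$ and $\phi\in C^\infty(U)$. Both $\tau_1$ and $\phi e$ are
infinitesimal bendings that extend in the singular sense.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{first} consists of Sections \ref{s1}, \ref{s2} and
\ref{s31}. For Theorems \ref{second} and \ref{global} we also use the Gauss
and Codazzi equations and one textbook fact (see \cite{DT}): on an open set
where a Euclidean submanifold has constant $\nu$, the distribution $\Delta$ is
smooth and integrable, and its leaves are mapped onto open subsets of affine
subspaces. Nonflat ambient spaces are not discussed.

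\section{The associated null immersion}\label{s1}

Endow $W=\R^{n+p}\times\R^{n+p}$ with the nondegenerate inner product
$$
\np{(u,v),(u',v')}=\ip{u,v'}+\ip{v,u'},
$$
and let $\pi$ be the projection onto the first factor. Orthogonality in $W$
refers to this product. A subspace is \emph{null} if the product vanishes
identically on it, and a smooth map into $W$ is \emph{null} if the image of its
differential is null at every point. Thus a map $(F,\tilde\tau)$ is null exactly
when $\ip{F_*X,\tilde\tau_*X}=0$ for all $X$.

From now on $\tau$ is an infinitesimal bending of $f\colon M^n\to\R^{n+p}$,
$n>2p\geq 4$. Then
$$
h=(f,\tau)\colon M^n\to W
$$
is a null immersion. Its tangent space $T(x)=h_*T_xM$ has dimension $n$, and
hence $\dim T(x)^\perp=n+2p$. In local coordinates we identify tangent vectors
with elements of $\R^n$, write $h_i,h_{ij}$ for the partial derivatives, and set
$h''(X,Y)=\sum X^iY^jh_{ij}$. We have
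\begin{equation}\label{braid}
\np{h_{ij},h_k}=0,
\end{equation}
because the left side is symmetric in $i,j$ and, by differentiation of
$\np{h_j,h_k}=0$, skew-symmetric in $j,k$.

\begin{proposition}\label{fibers}
Every nonempty open subset of $M^n$ contains a coordinate domain $U$ for which
there is $y\in\R^n$ such that
$$
I=T+h''(y,\R^n)\quad\mbox{and}\quad D=\{Z\in\R^n:h''(y,Z)\in T\}
$$
are smooth vector bundles over $U$ with the following properties:
\begin{itemize}
\item[(i)] $\dim D=2n-\dim I\geq n-2p$.
\item[(ii)] At each point the null subspace $K=I\cap I^\perp$ contains $T$ and
all the vectors $h''(Z,X)$ with $Z\in D$ and $X\in\R^n$.
\end{itemize}
\end{proposition}

\begin{proof}
Take a chart in the given open set and consider $\Psi(x,y)=\sum y^ih_i(x)$.
Its differential is $\Psi_*(Z,w)=h''(y,Z)+h_*w$. By \eqref{braid}, the image
$I(x,y)$ of this differential satisfies
\begin{equation}\label{sandwich}
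T(x)\subset I(x,y)\subset T(x)^\perp .
\end{equation}
In particular, $\Psi$ has rank at most $n+2p$. Choose $U$ and $y$ so that
$U\times\{y\}$ lies in the open set where the rank is maximal. The projection
$(Z,w)\mapsto Z$ maps $\ker\Psi_*$ isomorphically onto $D$, which gives the
smoothness and (i).

Let $x\in U$ and $Z\in D(x)$. By the constant rank theorem, near $(x,y)$ the map
$\Psi$ is a submersion onto a submanifold of $W$. Hence some curve
$(x(t),y(t))$ starting at $(x,y)$ with $x'(0)=Z$ lies in a fiber of $\Psi$.
Along this curve $I(x(t),y(t))$ is constant, since it is the tangent space to
that submanifold at a fixed point. So \eqref{sandwich} gives
$T(x(t))\subset K(x)$ for all $t$. Differentiating $h_i(x(t))\in K(x)$ at $t=0$
we obtain (ii).
\end{proof}

\section{Ruled extensions}\label{s2}

Let $U\subset M^n$ be open. We call a smooth subbundle $\Lambda\subset U\times W$
\emph{admissible} if $\pi$ is injective on its fibers and, for each $x\in U$,
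there is a null subspace of $W$ containing $T(x)$, $\Lambda(x)$ and the first
derivatives at $x$ of all sections of $\Lambda$.

\begin{proposition}\label{alternative}
Let $\Lambda$ be admissible of rank $d>0$, and suppose that $\tau$ extends in
the singular sense on no nonempty open subset of $U$. Then
$\pi\Lambda\subset f_*TU$, and each $x_0\in U$ has a neighborhood on which $f$
is $d$-ruled, with the ruling through $x_0$ tangent to $\pi\Lambda(x_0)$.
\end{proposition}

\begin{proof}
We may assume that $U$ is a coordinate neighborhood of $x_0$ where $\Lambda$ has
a frame $\lambda_1,\dots,\lambda_d$. By admissibility, the map
$$
H(x,a)=h(x)+\sum_k a_k\lambda_k(x),\qquad (x,a)\in U\times\R^d,
$$
is null. Set $G=\pi\circ H$. We claim that
\begin{equation}\label{wedge}
G_{x_1}\wedge\dots\wedge G_{x_n}\wedge G_{a_k}=0\quad\mbox{for all }k.
\end{equation}

Suppose that this fails for some $k$ at a point $(\bar x,b)$. With $e_k$ the
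$k$-th basis vector of $\R^d$, the curve $a(t)=tb+t(t-1)(e_k-b)$ satisfies
$a(0)=0$, $a(1)=b$ and $a'(1)=e_k$. The map $(F,\tilde\tau)(x,t)=H(x,a(t))$ is
null and equals $(f,\tau)$ at $t=0$. Moreover,
$$
\Omega=F_{x_1}\wedge\dots\wedge F_{x_n}\wedge F_t=\sum_i t^i\omega_i(x)
$$
is a polynomial in $t$ that does not vanish at $(\bar x,1)$. Let $m$ be the least
index with $\omega_m\not\equiv 0$, and take $z\in U$ with $\omega_m(z)\neq 0$.
Then $\Omega=t^m(\omega_m+t\omega_{m+1}+\cdots)$ is nonzero for $x$ near $z$ and
small $t\neq 0$, so $F$ is an immersion there. Thus $\tau$ extends in the singular
sense near $z$, with $\ell=1$. This contradiction proves \eqref{wedge}.

At $a=0$, equation \eqref{wedge} says that $\pi\Lambda\subset f_*TU$. It also
shows that $G$ has constant rank $n$ near $(x_0,0)$. Hence $G$ maps a
neighborhood of that point into an $n$-dimensional submanifold $\Sigma$, and
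$f=G(\cdot\,,0)$ identifies a neighborhood of $x_0$ with an open subset of
$\Sigma$. Take a submanifold $S^{n-d}\subset U$ through $x_0$ with
$f_*T_{x_0}M=f_*T_{x_0}S\oplus\pi\Lambda(x_0)$. The restriction of $G$ to
$S\times\R^d$ is a local diffeomorphism into $\Sigma$ at $(x_0,0)$, and it is
affine in $a$. The images of the slices $\{x\}\times\R^d$ give the rulings.
\end{proof}

\section{The local results}

To prove any of the three theorems it is enough to show that every nonempty
open subset of $M^n$ contains a nonempty connected open subset where one of the
alternatives holds. Indeed, a maximal disjoint family of such subsets has dense
union, and its members are the components of that union. We may therefore pass
to smaller open sets freely.

\subsection{The first local result}\label{s31}

\begin{proof}[Proof of Theorem \ref{first}]
Take $U$, $D$ and $K$ as in Proposition \ref{fibers}. For a section $Z$ of $D$,
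$$
\partial_X(h_*Z)=h''(Z,X)+h_*\partial_XZ\in K .
$$
Hence $h_*D$ is admissible, of rank at least $n-2p$, and Proposition
\ref{alternative} concludes the proof.
\end{proof}

\subsection{The second local result}

Let $\Os=\spa\{h_i,h_{ij}\}$ be the osculating space of $h$, which does not
depend on the coordinates. By \eqref{braid} we have
$T\subset\Os^\perp\subset T^\perp$.

\begin{lemma}\label{small}
In the situation of Proposition \ref{fibers}, let $s=\dim K-n$ at a given point.
Then $\dim D\geq n-2p+s$. If $s\leq 2$, there is a subspace $D_0\subset D$ of
dimension at least $n-2p$ such that $h''(Z,X)\in K\cap\Os^\perp$ for all
$Z\in D_0$ and $X\in\R^n$.
\end{lemma}

\begin{proof}
From $I\subset K^\perp$ we get $\dim I\leq n+2p-s$, which is the first claim.

Suppose that $s\leq 2$. The symmetric forms $b_\xi=\np{\xi,h''}$, $\xi\in K$,
make up a space of dimension at most two, since $b_\xi=0$ for $\xi\in T$. We
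choose $Y\in\R^n$ such that $b_\xi(Y,\cdot)=0$ only if $b_\xi=0$. This is clearly
possible if the dimension is at most one. Otherwise, let $q_1,q_2$ be the
quadratic forms of a basis, and take $Y$ with $q_1(Y)\neq 0$ at which the
nonconstant function $q_2/q_1$ has nonzero differential. If $q=c_1q_1+c_2q_2$ has
zero differential at $Y$, then also $q(Y)=0$, so $q/q_1$ has zero differential at
$Y$. Hence $c_2=0$ and then $c_1=0$, as required.

Let $D_0$ be the kernel of the map $D\to K/T$ induced by $h''(Y,\cdot)$. Its
dimension is at least $\dim D-s\geq n-2p$. Differentiating \eqref{braid} gives
$\np{h_{ij},h_{kl}}=-\np{h_{ijl},h_k}$, which is symmetric in $j,l$. Thus, for
$Z\in D_0$, the vector $\xi=h''(Z,X)\in K$ satisfies
$$
b_\xi(Y,X')=\np{h''(Z,Y),h''(X,X')}=0
$$
for all $X'$. Therefore $b_\xi=0$, that is, $\xi\in\Os^\perp$.
\end{proof}

The hypothesis of the next lemma plays the role of the condition $(*)$ in
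\cite{DJ}. The tensor $\varphi$ in its proof is the null version of flat bilinear
forms used in \cite{DF}, \cite{FG} and \cite{DJ}, and the argument of maximal rank
is Moore's \cite{Mo}.

\begin{lemma}\label{enlarge}
Let $\zeta\colon U\to W$ be a smooth map such that $\np{\zeta,\zeta}=0$,
$\zeta\in\Os^\perp$ and $\pi\zeta\notin f_*TM$ at every point. Then
$E=T\oplus\R\zeta$ is null and the derivatives of its sections lie in $E^\perp$.
Over some nonempty open subset, $E$ has an admissible subbundle $\Lambda$ of rank
at least $n-2p+3$. If the rank equals $n-2p+3$, then the derivatives of the
sections of $\Lambda$ lie in $E$.
\end{lemma}

\begin{proof}
Clearly $E$ is null and $\pi$ is injective on it. We have $h_{ij}\in E^\perp$,
$\np{\zeta_i,h_j}=-\np{\zeta,h_{ij}}=0$ and $\np{\zeta_i,\zeta}=0$. Hence the
derivatives of sections of $E$ lie in $E^\perp$, and $\varphi_X\sigma=\partial_X\sigma+E$
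defines linear maps $\varphi_X\colon E\to E^\perp/E$. The target has dimension
$2p-2$ and inherits a nondegenerate inner product. For sections $\sigma,\sigma'$ of
$E$, differentiating $\np{\sigma,\sigma'_j}=0$ gives
$\np{\sigma_i,\sigma'_j}=-\np{\sigma,\sigma'_{ij}}$, which is symmetric in $i,j$. So
\begin{equation}\label{flat}
\np{\varphi_X\sigma,\varphi_Y\sigma'}=\np{\varphi_Y\sigma,\varphi_X\sigma'}.
\end{equation}

Choose a point and $Y\in\R^n$ for which $\varphi_Y$ has the largest possible rank.
Near that point $\Lambda=\ker\varphi_Y$ is a subbundle of rank at least
$(n+1)-(2p-2)$. Let $\lambda\in\Lambda$ and $X\in\R^n$. Then
$\varphi_X\lambda\in\Ima\varphi_Y$, for otherwise
$\varphi_{Y+tX}\lambda=t\varphi_X\lambda$ would give $\varphi_{Y+tX}$ a larger rank
for small $t\neq 0$. Also $\varphi_X\lambda\perp\Ima\varphi_Y$ by \eqref{flat}.
Therefore the preimage in $E^\perp$ of $\Ima\varphi_Y\cap(\Ima\varphi_Y)^\perp$
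is a null subspace that contains $E$ and the derivatives of the sections of
$\Lambda$. If $\Lambda$ has rank $n-2p+3$, then $\varphi_Y$ is onto and this
preimage is $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
We may work on an open set $U$ as in Proposition~\ref{fibers} where $\nu$ is
constant. If $\nu\geq n-2p$ we are in case (i), so let $\nu<n-2p$. By
Proposition~\ref{alternative}, it suffices to find an admissible bundle of rank
at least $n-2p+3$ over some open subset.

If $\dim D\geq n-2p+3$ we take $h_*D$. Otherwise Lemma \ref{small} gives $s\leq 2$
everywhere, and $D_0\not\subset\Delta$ because $\nu<n-2p$. The normal component of
$\pi h''(Z,X)$ is $\alpha(Z,X)$, so at each point $K\cap\Os^\perp$ contains a
vector whose projection is not tangent to $f$. Now $K\cap\Os^\perp=I\cap\Os^\perp$
is a smooth bundle over the open set where its dimension is minimal. There we
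extend such a vector to a local section $\zeta$ and apply Lemma \ref{enlarge}.
\end{proof}

\section{The global result}

In this section $p=2$ and $n\geq 5$. As in \cite{DG}, \cite{FG} and \cite{DJ},
compactness is used by following a line of relative nullity. We do this with the
Gauss map of $h$.

\begin{lemma}\label{compact}
If $M^n$ is compact, then at every point $\Os^\perp\setminus T$ contains a vector
$\zeta$ with $\np{\zeta,\zeta}=0$.
\end{lemma}

\begin{proof}
Give $W$ an auxiliary Euclidean metric. If such a vector exists, it can be taken
of unit length and perpendicular to $T$ for that metric. Passing to limits, we see
that the set $B$ of points where it does not exist is open. Suppose that
$B\neq\emptyset$.

Let $\Ga(x)=T(x)$ be the Gauss map of $h$. Its differential takes $Z$ to the
homomorphism $h_*X\mapsto h''(Z,X)+T$ from $T$ to $W/T$. Hence $\ker\Ga_*$ is the
relative nullity of $h$ as a Euclidean immersion, and $\Os/T$ is the sum of the
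images of the homomorphisms in $\Ima\Ga_*$.

Let $V\subset B$ be the open set where the rank of $\Ga$ attains its maximum over
$B$. Apply Proposition \ref{fibers} inside $V$. Null subspaces of $W$ have
dimension at most $n+2$, so $s\leq 2$, and $K\cap\Os^\perp=T$ by the definition of
$B$. Lemma \ref{small} then gives $\dim\ker\Ga_*\geq n-4>0$ at some, hence all,
points of $V$. The leaves of $\ker\Ga_*$ in $V$ are mapped onto open subsets of
affine subspaces by $h$, and therefore also by $f$. In particular they are totally
geodesic in $M^n$.

Take a unit section $Z$ of $\ker\Ga_*$ near $x_0\in V$, and set
$\psi_t(x)=\exp_x(tZ(x))$ and $\gamma(t)=\psi_t(x_0)$. As long as $\gamma$ stays in
$V$ it lies in a leaf, and $f\circ\gamma$ is a straight line. Since $f(M)$ is
bounded, there is a first $b>0$ with $\gamma(b)\notin V$. For each $t\in[0,b)$ we
have $\Ga\circ\psi_t=\Ga$ near $x_0$, since $\Ga$ is constant on leaves. Thus
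$$
\Ga(\gamma(t))=\Ga(x_0)\quad\mbox{and}\quad
\Ga_*(\gamma(t))\circ\psi_{t*}(x_0)=\Ga_*(x_0),
$$
and by continuity the same holds for $t=b$. Hence $T(\gamma(b))=T(x_0)$ and
$\Ima\Ga_*(\gamma(b))\supset\Ima\Ga_*(x_0)$. It follows that
$\Os^\perp(\gamma(b))\subset\Os^\perp(x_0)$, so $\gamma(b)\in B$. The rank has not
dropped, so $\gamma(b)\in V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By the Gauss equation the curvature vanishes where $\nu\geq n-1$. We may thus work
on a small connected open set $U$ where $\nu\leq n-2$ and $\dim N_1$ is constant,
equal to $1$ or $2$.

\medskip\noindent\emph{Case $\dim N_1=1$.} Take an orthonormal normal frame $N,e$
with $N_1=\R N$, and write $\nabla^\perp_Xe=\omega(X)N$. The Codazzi equation for
$e$ reads $\omega(X)A_NY=\omega(Y)A_NX$, where the shape operator $A_N$ has rank at
least two. Hence $\omega=0$, the vector $e$ is constant, and $f(U)$ lies in a
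hyperplane orthogonal to $e$. Write $\tau=\tau_1+\phi e$ with $\tau_1\perp e$. The
maps
$$
(x,t)\mapsto(f(x)+te,\,\tau_1(x))\quad\mbox{and}\quad
(x,t)\mapsto(f(x)+tN(x),\,\phi(x)e)
$$
are null, and their first components are immersions near $t=0$. This gives (ii).

\medskip\noindent\emph{Case $\dim N_1=2$.} We assume that $\tau$ extends on no
nonempty open subset of $U$ and derive a contradiction. After shrinking $U$, the
bundle $\Os^\perp/T$ and its induced product have constant rank, so there is a frame
in which the product has constant coefficients. Lemma \ref{compact} then provides a
smooth field $\zeta\in\Os^\perp\setminus T$ with $\np{\zeta,\zeta}=0$. If $\pi\zeta$
were tangent at a point, subtracting an element of $T$ would give
$(0,\xi)\in\Os^\perp$ with $\xi\neq 0$. Then $\xi$ would be a normal vector
orthogonal to $N_1$, which is impossible.

So Lemma \ref{enlarge} applies and gives $E$ and $\Lambda$, the latter of rank at
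least $n-1$. By Proposition \ref{alternative} we have $\pi\Lambda=f_*R$ for a tangent
distribution $R$ with $\alpha(R,R)=0$. Since $\alpha\neq 0$, the rank is exactly
$n-1$, and the last claim of Lemma \ref{enlarge} yields $\alpha(R,TM)\subset\pi E$.

If $\alpha$ vanished on two distinct hyperplanes $\ker\omega_1$ and $\ker\omega_2$
at a point, then $\alpha(X,X)=\omega_1(X)\omega_2(X)\xi$ for a fixed vector $\xi$,
and $\dim N_1\leq 1$. Hence $R$ is everywhere tangent to the local rulings given by
Proposition \ref{alternative}. In coordinates $(u,a)\in\R\times\R^{n-1}$ adapted to
them, we have $f=c(u)+\sum a_kw_k(u)$ and
$$
f_*TM+\spa\alpha(R,TM)=\spa\{c'(u),w_k(u),w_k'(u):1\leq k\leq n-1\}.
$$
This space lies in the hyperplane $\pi E$, and it is larger than $f_*TM$ because
$\nu\leq n-2$. So it equals $\pi E$, which therefore has a unit normal
$\rho=\rho(u)$ depending only on $u$. This normal is orthogonal to all second
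derivatives of $f$ other than $f_{uu}$. Since $\dim N_1=2$, it follows that
$\ip{\rho',f_u}=-\ip{\rho,f_{uu}}\neq 0$.

We can thus choose a function $\mu$ so that the section $\lambda=\zeta-\mu h_u$ of
$E$ satisfies $\ip{\pi\lambda,\rho'}=0$. Differentiating $\ip{\pi\lambda,\rho}=0$,
we find that the derivatives of $\lambda$ are orthogonal to $(0,\rho)$. They are also
orthogonal to $E$. The subspace $E\oplus\R(0,\rho)$ is null of dimension $n+2$, so it
is its own orthogonal complement and contains these derivatives. Therefore
$\R\lambda$ is admissible. But $\pi\lambda$ is not tangent to $f$, and this
contradicts Proposition \ref{alternative}.
\end{proof}

\end{document}
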